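\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\K}{\mathscr{K}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\Fl}{\mathtt{Fl}}
\newcommand{\Gr}{\mathtt{Gr}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\id}{\mathfrak{i}}
\newcommand{\jd}{\mathfrak{j}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{A combinatorial description of the initial ideals of affine Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_w$ be a finite-dimensional Schubert variety in the affine flag variety of a simply-connected simple group, in any characteristic, and let $Y_{v,w}$ be its transversal slice at $v$. We show that in explicit coordinates the ideal of $Y_{v,w}$ has a squarefree initial ideal. We describe it by a subword complex on a doubly infinite reduced word, with extra vertices for the imaginary roots. This extends Knutson's degeneration theorem to affine Schubert varieties, and gives a monomial basis and a subtraction-free character formula for every slice. We deduce that the fixed subschemes of foldings are reduced. We also determine which closures of Iwahori orbits in the affine Grassmannian of an arbitrary simple group are normal.
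\end{abstract}

\section{Introduction}
The singularities of a Schubert variety in the flag variety of a reductive group are those of its transversal slices, the Kazhdan--Lusztig varieties. Knutson \cite{Kn1} proved that each slice degenerates to the Stanley--Reisner scheme of a subword complex \cite{KM}, and Woo--Yong \cite{WY} gave a Gr\"obner basis in type $A$. The degeneration provides a monomial basis of the coordinate ring, and explains the positivity of the localization formula of \cite{AJS,Bi}. For Kac--Moody groups the theory extends to Schubert varieties of finite \emph{codimension}, whose slices lie in finite-dimensional cells; see \cite{Kn2,EH}.

Throughout, $G$ is a simply-connected simple group over an algebraically closed field $k$. We study the other family, the Schubert varieties $X_w$ of finite \emph{dimension} in the affine flag variety $\Fl$ of $G$. Their slices $Y_{v,w}$ include the nilpotent orbit closures of $\mathrm{GL}_n$ and the affine Grassmannian slices of \cite{KWWY}, which are Coulomb branches in types $ADE$ \cite{BFN}. We solve the problem of extending Knutson's theorem to these varieties. We have not seen it stated as a formal conjecture, but we know of no general result of this kind, even in type $A$, where bases for a class of affine Schubert varieties were studied in \cite{KLMW}. There are three obstacles. Knutson's induction does not terminate, since there is no longest element. No reduced word reaches the imaginary roots. Finally, the expected equations of Finkelberg--Mirkovi\'c can fail to generate the ideal \cite{BHY1,BHY2}.

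One step of our proof resembles results of Besson--Hong \cite{BH}. They showed that the torus fixed points of an Iwahori orbit closure in the affine Grassmannian are generated by root strings, traced out by explicit $\mathrm{SL}_2$-curves \cite[Lemma 2.2]{BH}. They deduced that within one Weyl chamber the Bruhat order is the dominance order \cite[Theorem 4.1]{BH}. We prove a similar statement as the end point of an infinite induction. We run Knutson's step on both sides of $v$, along a gallery which crosses every wall. In the limit we are deep inside a chamber, and root strings reduce the Bruhat order to one integer $m_j$ for each simple root (Lemma \ref{key}). The same integers give all the equations in the imaginary coordinates (Proposition \ref{imag}).

In Definition \ref{complex} we introduce a complex $\Delta(v,w)$, using only the Bruhat order. Its vertices correspond to coordinates as follows:
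\[
\boxed{\text{real coordinates}}\longleftrightarrow\boxed{\text{omitted letters}},\qquad
\boxed{\text{imaginary coordinates}}\longleftrightarrow\boxed{\text{inserted translations}}.
\]
Our main result, Theorem \ref{main}, says that the initial ideal of $Y_{v,w}$ is the Stanley--Reisner ideal of $\Delta(v,w)$. Corollary \ref{char} expresses the character of $k[Y_{v,w}]$ without signs; the formula from the nil-Hecke ring \cite{Ku1} involves cancellation. The complex is infinite in general, so we do not obtain a finite Gr\"obner basis.

In Section \ref{fold} we prove that a Schubert variety of affine type $B$, $C$, $F$ or $G$ is the scheme-theoretic intersection of its flag variety with a simply-laced Schubert variety (Theorem \ref{folding}). For finite type $C$ this is classical \cite{LR}.

In Section \ref{further} we turn to groups which are not simply-connected. Haines--Louren\c{c}o--Richarz \cite{HLR} discovered that their Schubert varieties can fail to be normal in small characteristic, and Bieker--Richarz \cite{BR} classified the normal spherical ones. Theorem \ref{normal} does this for all Iwahori orbit closures in the affine Grassmannian. The answer is read off from the imaginary vertices of our complex.

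\section{A subword complex for the slices of affine Schubert varieties}

\subsection{Notations}
Set $\OO=k[[t]]$, $\K=k((t))$ and $\tau=t^{-1}$. Fix $T\subset B\subset G$, with roots $\Phi\supset\Phi^+$, coroot lattice $\check Q$ and rank $n$. Let $\I\subset G(\OO)$ be the preimage of $B$, let $\Fl=G(\K)/\I$, and let $W$ be the affine Weyl group. We view a real affine root $\beta=a+r\delta$ as the function $a+r$ on $\check Q\otimes\mathbb R$, with \emph{gradient} $a$. Its root subgroup $U_\beta$ consists of the elements $u_\beta(z)=u_a(zt^r)$, $z\in k$. It lies in $\I$ exactly when $\beta$ is positive on the fundamental alcove $\fA$.

We denote representatives of elements of $W$ by the same letters. They are taken in $G(k[t,\tau])$ and compatibly with the reduced products which occur; other choices differ by $T(k)$. Write $\le$ for the Bruhat order and $*$ for the Demazure product. Set
\[
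Z_w=\bigcup_{u\le w}\I u\I,\qquad X_w=Z_w/\I .
\]
If $P_s$ is the minimal parahoric subgroup of a simple reflection $s$, then $P_sZ_w=Z_{s*w}$ and $Z_wP_s=Z_{w*s}$. We will use the lifting property in the form
\begin{equation}\label{lift}
u\le s*w\iff \min(u,su)\le w .
\end{equation}

Let $\cN\subset G(k[[\tau]])$ be the preimage of the unipotent radical of the opposite Borel subgroup. It is a pro-unipotent group scheme. For $v,w\in W$ define
\[
S_v=\cN v\cap v\cN,\qquad Y_{v,w}=S_v\cap Z_w,
\]
where the second intersection is taken in $G(k[t,\tau])$. Let $\id(v,w)\subset k[S_v]$ be the ideal of functions vanishing on $Y_{v,w}$. We recall two standard facts (cf.\ \cite{Fa} and \cite[Chapter 7]{Ku2}).
\begin{enumerate}
\item The map $g\mapsto g\I$ identifies $S_v\cap G(k[t,\tau])$ with the opposite cell $C^v\subset\Fl$, the orbit of $v\I$ under $\cN\cap G(k[\tau])$. It identifies $Y_{v,w}$ with the reduced variety $X_w\cap C^v$. This is a closed subvariety of $S_v$, and is nonempty exactly when $v\le w$.
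\item A neighborhood of $v\I$ in $X_w$ is isomorphic to $\mathbb A^{\ell(v)}\times Y_{v,w}$, compatibly with the Schubert cells. The variety $X_w$ is normal \cite[Theorem 8]{Fa}. Hence for $v\le w$ the slice $Y_{v,w}$ is irreducible and normal, and $Y_{v,w}\cap\I w\I$ is dense in it.
\end{enumerate}

\subsection{Galleries and coordinates}
Fix $v\in W$ and put $\ell=\ell(v)$. A \emph{complete gallery} through $v$ consists of a positive system $\Pi\subset\Phi$ and a gallery of alcoves $(\fA_i)_{i\in\mathbb Z}$, with $\fA_0=\fA$ and $\fA_\ell=v\fA$, such that every affine root with gradient in $\Pi$ changes sign exactly once along the gallery, from negative to positive. For example, take the alcoves met by a generic line through $\fA$ and $v\fA$. When $v=e$, every $\Pi$ arises in this way. We fix a complete gallery.

Let $s_i$ be the type of the wall between $\fA_{i-1}$ and $\fA_i$, and let $\beta_i$ be the positive affine root vanishing on it. Every finite segment of $(s_i)_{i\in\mathbb Z}$ is reduced, and $v=s_1\cdots s_\ell$. For $p,q\ge0$ put
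\[
x_p=s_{1-p}\cdots s_{-1}s_0,\qquad y_q=s_{\ell+1}\cdots s_{\ell+q},
\]
so that $\fA_{-p}=x_p^{-1}\fA$ and $\fA_{\ell+q}=vy_q\fA$. Let $\I_i$ be the Iwahori subgroup of $\fA_i$.

Let $U^\pm\subset G$ be the unipotent subgroups for $\pm\Pi$. Let $\alpha_j$, $\check\alpha_j$ and $\omega_j$ be the simple roots, simple coroots and fundamental weights of $\Pi$. The principal minor $D_j\in k[G]$ is defined by $D_j(u^-hu^+)=\omega_j(h)$ for $u^\pm\in U^\pm$ and $h\in T$.

Put $R=\{i\le0\}\cup\{i>\ell\}$. The real roots of the group $M=\cN\cap v\cN v^{-1}$ are the $-\beta_i$ with $i\in R$. The gradient of $-\beta_i$ lies in $-\Pi$ for $i\le0$, and in $\Pi$ for $i>\ell$. By the Iwahori factorization, each element of $M$ is uniquely a $\tau$-adically convergent product
\begin{equation}\label{coord}
\Big(u_{-\beta_0}(z_0)\,u_{-\beta_{-1}}(z_{-1})\cdots\Big)\,
\prod_{j=1}^n\check\alpha_j\Big(1+\sum_{r\ge1}A_{j,r}\tau^r\Big)\,
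\Big(\cdots u_{-\beta_{\ell+2}}(z_{\ell+2})\,u_{-\beta_{\ell+1}}(z_{\ell+1})\Big).
\end{equation}
Since $S_v=Mv$, we get $k[S_v]=k[z_i,A_{j,r}]$. On $M$ we have $D_j=1+\sum_rA_{j,r}\tau^r$. The ordering of the factors goes back to Beck \cite{Be}, and the $A_{j,r}$ are the functions used in \cite{GKLO,KWWY}.

Give $z_i$ the degree $\beta_i$ and $A_{j,r}$ the degree $r\delta$. Only finitely many variables have degree of height below a given bound. The ideal $\id(v,w)$ is homogeneous, since it is stable under $T$ and loop rotation. Choose any total order on the variables in which
\[
z_0>z_{-1}>\cdots,\qquad z_{\ell+1}>z_{\ell+2}>\cdots,\qquad z_i>A_{j,r}\ \text{ for all }i,j,r .
\]
Initial ideals are taken degree by degree for the resulting lexicographic order.

\subsection{The complex}
For $u\in W$ and $p,q\ge0$ set
\[
Z=Z(u;p,q)=x_p^{-1}Z_u\,(vy_q)^{-1}.
\]
It is stable under $\I_{-p}$ on the left and $\I_{\ell+q}$ on the right. For $p'\ge p$ and $q'\ge q$ put
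\begin{equation}\label{uprime}
u'=s_{1-p'}*\cdots*s_{-p}*u*s_{\ell+q+1}*\cdots*s_{\ell+q'},\qquad Z'=Z(u';p',q').
\end{equation}
Raising $p'$ by one multiplies $Z'$ on the left by the parahoric subgroup generated by $\I_{-p'}$ and $U_{-\beta_{-p'}}$. Raising $q'$ has the analogous effect on the right. So the sets $Z'$ increase, and we denote their union by $Z^\infty$.

We say that $f\in\K$ has pole order $m\in\mathbb Z$ if $f\in t^{-m}\OO^\times$. Let $m_j=m_j(u;p,q)$ be the largest pole order of $D_j$ on $Z$, with $m_j=-\infty$ if $D_j$ vanishes on $Z$. The next lemma resembles \cite[Lemma 2.2 and Theorem 4.1]{BH}.

\begin{lemma}\label{key}
\begin{enumerate}
\item The pole order of $D_j$ on $Z^\infty$ is at most $m_j$.
\item If all $m_j$ are finite, then $Z^\infty$ contains every $g\in G(\K)$ such that $D_j(g)$ has pole order $m_j$ for all $j$.
\item For $\nu\in\check Q$, we have $t^{-\nu}\in Z^\infty$ if and only if $\langle\nu,\omega_j\rangle\le m_j$ for all $j$.
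\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to raise $p$ by one, the case of $q$ being symmetric. Put $\beta=\beta_{-p}$. The new set is $LZ$, where $L$ is generated by $T$ and $U_{\pm\beta}$. Fix $g\in Z$ and $m>m_j$. The coefficient of $t^{-m}$ in $D_j(hg)$ is a regular function of $h\in L$. It vanishes on the dense subset $U_{-\beta}TU_\beta$, because $TU_\beta$ preserves $Z$ and $U_{-\beta}\subset U^-(\K)$ preserves $D_j$. Hence it vanishes on $L$.

(2) By completeness of the gallery, every bounded subset of $U^-(\K)$ lies in $\I_{-p'}$ for large $p'$. Likewise every bounded subset of $U^+(\K)$ lies in $\I_{\ell+q'}$ for large $q'$. So
\[
U^-(\K)\,T(\OO)\,Z^\infty\,U^+(\K)=Z^\infty .
\]
The set $Z$ is a translate of a product of parahoric subgroups, so it is irreducible. Therefore one element $g_0\in Z$ attains all the $m_j$. Both $g$ and $g_0$ lie in $U^-(\K)T(\K)U^+(\K)$, and their components in $T(\K)$ differ by $T(\OO)$. Thus $g\in Z^\infty$.

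(3) Necessity follows from (1), and (2) gives the case $\nu=\sum m_j\check\alpha_j$. It remains to show that $t^{-\nu}\in Z^\infty$ implies $t^{-\nu+\check\alpha}\in Z^\infty$ for $\alpha=\alpha_j$. Consider the curve
\[
c(a)=t^{-\nu+\check\alpha}\,u_\alpha(\tau)\,u_{-\alpha}(a),\qquad a\in\mathbb A^1 .
\]
For $a\ne0$, a computation in $\mathrm{SL}_2$ gives
\[
u_\alpha(\tau)u_{-\alpha}(a)=u_{-\alpha}\Big(\frac{at}{t+a}\Big)\;t^{-\check\alpha}\;\check\alpha(t+a)\;u_\alpha\Big(\frac1{t+a}\Big).
\]
Hence $c(a)\in u_{-\alpha}(t^{-N}\OO)\,t^{-\nu}\,T(\OO)\,u_\alpha(\OO)$, with $N$ independent of $a\ne0$. So these points lie in a single $Z'$. Since $Z'$ is closed, it contains $c(0)=t^{-\nu+\check\alpha}u_\alpha(\tau)$, and the claim follows.
\end{proof}

Let $F\subset R$ be finite, and let $p,q$ be so large that $-p<i\le\ell+q$ for all $i\in F$. Define $w_{p,q}(F)$ to be the Demazure product of the sequence
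\[
s_{1-p},\ \dots,\ s_0,\ w,\ s_{\ell+1},\ \dots,\ s_{\ell+q}
\]
after omitting the letters $s_i$ with $i\in F$. For a finite set $H\subset\{1,\dots,n\}\times\mathbb Z_{>0}$ put $\nu(H)=\sum_jr_j\check\alpha_j$. Here $r_j$ is the largest $r$ with $(j,r)\in H$, and $r_j=0$ if there is none.

\begin{definition}\label{complex}
Let $\Delta(v,w)$ be the collection of all finite sets $F\sqcup H$ such that
\[
x_p\,t^{-\nu(H)}\,v\,y_q\ \le\ w_{p,q}(F)\qquad\text{for all large }p,q .
\]
We call the elements $i\in R$ \emph{real} and the pairs $(j,r)$ \emph{imaginary}, and we identify them with the variables $z_i$ and $A_{j,r}$.
\end{definition}

\begin{theorem}\label{main}
Let $v,w\in W$. A monomial lies outside the initial ideal of $\id(v,w)$ if and only if its support belongs to $\Delta(v,w)$. Thus $\Delta(v,w)$ is a simplicial complex, and the initial ideal is its Stanley--Reisner ideal.
\end{theorem}

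We treat the real coordinates in Section \ref{wall} and the imaginary ones in Section \ref{imagsec}. The proof is completed in Section \ref{proof}.

\subsection{Crossing a wall}\label{wall}
In this subsection $v$ is arbitrary. Let $s$ be a simple reflection with $sv>v$, and let $\alpha$ be its affine root. The map
\[
\mathbb A^1\times S_{sv}\to S_v,\qquad (z,g)\mapsto u_{-\alpha}(z)s^{-1}g
\]
is an isomorphism, so $k[S_v]=k[S_{sv}][z]$. For $e\ge0$, let $\fa_e\subset k[S_{sv}]$ consist of all $f$ such that $\id(v,w)$ contains an element $fz^e+(\text{terms of lower degree in }z)$. The following is the geometric vertex decomposition of \cite{Kn1}. We give a proof which applies in our setting.

\begin{lemma}\label{step}
We have $\fa_0=\id(sv,s*w)$, and $\fa_e=\id(sv,w)$ for all $e\ge1$.
\end{lemma}

\begin{proof}
If $v\not\le w$, all these ideals are the unit ideal by (\ref{lift}). If $sw<w$, then $Y_{v,w}=\mathbb A^1\times Y_{sv,w}$ and the lemma is clear. Assume that $v\le w<sw$, and consider the reduced scheme
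\[
\Gamma=\{(\I h,\xi)\in(\I\backslash P_s)\times Y_{sv,sw}\mid h\xi\in X_w\}.
\]
The projection $\Gamma\to Y_{sv,sw}$ is obtained by base change from $P_s\times^{\I}X_w\to X_{sw}$. So it is proper and surjective, and it is an isomorphism over the dense subset $Y_{sv,sw}\cap\I sw\I$.

Normalize $s$ by the following identity in $\mathrm{SL}_2$:
\[
u_{-\alpha}(z)s^{-1}=\begin{bmatrix}0&1\\-1&z\end{bmatrix}
=\begin{bmatrix}z^{-1}&1\\0&z\end{bmatrix}\begin{bmatrix}1&0\\-z^{-1}&1\end{bmatrix}.
\]
Then $\I\backslash P_s\simeq\mathbb P^1$ has the two charts $h=u_{-\alpha}(z)s^{-1}$ and $h=u_{-\alpha}(\epsilon)$, with $\epsilon=-1/z$. Over the first chart, $\Gamma$ is $Y_{v,w}$. The group $U_{-\alpha}$ acts on $C^{sv}$. So over the second chart, the map $(\epsilon,\xi)\mapsto(\epsilon,u_{-\alpha}(\epsilon)\xi)$ identifies $\Gamma$ with $\mathbb A^1\times Y_{sv,w}$.

It follows that $Y_{v,w}$ is dense in $\Gamma$. Hence $\Gamma$ is irreducible, and the scheme $\{\epsilon=0\}$ is the reduced variety $Y_{sv,w}$. Since $Y_{sv,sw}$ is normal, every global regular function on $\Gamma$ comes from $Y_{sv,sw}$.

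The map $Y_{v,w}\to Y_{sv,sw}$ is dominant, which gives $\fa_0=\id(sv,sw)$. If $fz^e+\cdots$ vanishes on $Y_{v,w}$, we multiply by $\epsilon^e$ and set $\epsilon=0$ to get $f\in\id(sv,w)$. Conversely, let $f\in\id(sv,w)$. Then $f$ is divisible by $\epsilon$ on the second chart, so $fz$ is regular on $\Gamma$. Thus $fz+f'\in\id(v,w)$ for some $f'\in k[S_{sv}]$. Therefore $f\in\fa_1\subset\fa_e$.
\end{proof}

Inversion maps $Y_{v,w}\subset S_v$ onto $Y_{v^{-1},w^{-1}}\subset S_{v^{-1}}$. So when $vs>v$, the lemma also holds with $vs$ and $w*s$ in place of $sv$ and $s*w$.

\subsection{Equations in the imaginary coordinates}\label{imagsec}
We return to the fixed gallery. Let $M_{p,q}\subset M$ be the subgroup defined by $z_i=0$ for all $i\in R$ with $-p<i\le\ell+q$. Its real roots are those which are negative on both $\fA_{-p}$ and $\fA_{\ell+q}$. Hence
\[
x_pM_{p,q}\,vy_q=S_{x_pvy_q}.
\]
Let $\id(u;p,q)\subset k[M_{p,q}]$ be the ideal of $Z(u;p,q)\cap M_{p,q}$. It corresponds to $\id(x_pvy_q,u)$. By Lemma \ref{step}, its ideals of leading coefficients with respect to $z_{-p}$ are
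\begin{equation}\label{lead}
\fa_0=\id(s_{-p}*u;\,p+1,q),\qquad \fa_e=\id(u;\,p+1,q)\quad(e\ge1).
\end{equation}
The analogous formulas hold for $z_{\ell+q+1}$. Write $k[A]$ for the ring generated by the $A_{j,r}$.

\begin{proposition}\label{imag}
Let $m_j=m_j(u;p,q)$. If some $m_j<0$, then $\id(u;p,q)$ is the unit ideal. Otherwise $\id(u;p,q)\cap k[A]$ is generated by the $A_{j,r}$ with $r>m_j$.
\end{proposition}

\begin{proof}
The coefficient of $\tau^r$ in $D_j$ vanishes on $Z$ for $r>m_j$. On $M$ it equals $1$ for $r=0$, and $A_{j,r}$ for $r>0$. This proves the first assertion and one inclusion in the second.

Suppose that all $m_j\ge0$, and let $\varphi\in\id(u;p,q)\cap k[A]$. By (\ref{lead}), $\varphi$ vanishes on $Z'\cap M_{p',q'}$ for every $Z'$ as in (\ref{uprime}). By (\ref{coord}), each $g\in M_{p,q}$ can be written as $u^-g'u^+$ with $g'\in M_{p',q'}$, where $u^-\in\I_{-p'}$ and $u^+\in\I_{\ell+q'}$ are finite products of root elements. The elements $g$ and $g'$ have the same imaginary coordinates, and $g\in Z'$ if and only if $g'\in Z'$. So $\varphi$ vanishes on $Z^\infty\cap M_{p,q}$.

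Now let $a_j\in1+\tau k[\tau]$ be any polynomials with $\deg a_j=m_j$. Choose $N$ such that $u_{\pm\alpha_j}(\tau^Nk[[\tau]])\subset M_{p,q}$ for all $j$. Since $a_j$ is prime to $\tau$, there are $c_j,d_j\in k[\tau]$ with $a_jd_j-\tau^{2N}c_j=1$. In the copy of $\mathrm{SL}_2$ attached to $\alpha_j$, consider
\[
g_j=\begin{bmatrix}a_j&\tau^N\\ \tau^Nc_j&d_j\end{bmatrix}
=u_{-\alpha_j}(\tau^Nc_j/a_j)\;\check\alpha_j(a_j)\;u_{\alpha_j}(\tau^N/a_j).
\]
Then $g=g_1\cdots g_n$ lies in $M_{p,q}\cap G(k[\tau])$. For $i\ne j$, the element $g_i$ fixes the highest weight vector and covector of weight $\omega_j$. Hence $D_j(g)=a_j$. By Lemma \ref{key}(2) we have $g\in Z^\infty$, so $\varphi(g)=0$. The tuples $(a_j)$ are dense in the affine space defined by $A_{j,r}=0$ for $r>m_j$. This gives the other inclusion.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}
Consider a monomial $\mathbf z\mathbf A$, where $\mathbf z$ is a monomial in the real variables with support $F$, and $\mathbf A\in k[A]$ has support $H$. Let $d$ be the height of its degree. Choose $p,q$ such that $-p<i\le\ell+q$ for every $i\in R$ for which $\beta_i$ has height at most $d$.

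We remove the finitely many variables $z_i$ with $-p<i\le\ell+q$ in decreasing order. At each stage the variable $z$ to be removed is the outermost remaining one on the left or on the right. It is also larger than every other remaining variable of height at most $d$. So a monomial $z^e\mathbf m$ of height at most $d$, with $\mathbf m$ free of $z$, lies in the initial ideal of the current ideal exactly when $\mathbf m$ lies in the initial ideal of $\fa_e$. By (\ref{lead}), the corresponding letter enters the Demazure product when $e=0$, and is omitted when $e\ge1$.

Consequently $\mathbf z\mathbf A$ lies in the initial ideal of $\id(v,w)$ if and only if $\mathbf A$ lies in the initial ideal of $\id(u;p,q)$, where $u=w_{p,q}(F)$. All homogeneous elements of $k[M_{p,q}]$ of height at most $d$ belong to $k[A]$. By Proposition \ref{imag}, $\mathbf A$ is therefore outside this initial ideal if and only if
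\[
\langle\nu(H),\omega_j\rangle\le m_j(u;p,q)\qquad\text{for all }j.
\]
By Lemma \ref{key}(3), this means that $t^{-\nu(H)}\in Z'$ for all large $p',q'$. The element $u'$ of (\ref{uprime}) is $w_{p',q'}(F)$, so this is the condition in Definition \ref{complex}. \qed

\subsection{Bases and characters}
\begin{corollary}\label{char}
The monomials with support in $\Delta(v,w)$ form a basis of $k[Y_{v,w}]$. Its character is
\[
\sum_{F\sqcup H\in\Delta(v,w)}\ \prod_{i\in F}\frac{e^{\beta_i}}{1-e^{\beta_i}}\prod_{(j,r)\in H}\frac{e^{r\delta}}{1-e^{r\delta}} .
\]
\end{corollary}

This follows at once from Theorem \ref{main}. When $v$ and $w$ are the longest elements of their double cosets under the finite Weyl group, it gives a basis for the slices of \cite{KWWY}. The next corollary is also known by Frobenius splitting.

\begin{corollary}\label{meet}
If $X_u=X_{u_1}\cap\dots\cap X_{u_c}$ as sets, then $\id(v,u)=\sum_a\id(v,u_a)$ for all $v$.
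\end{corollary}

\begin{proof}
By (\ref{lift}) and its right-hand version, the inequality in Definition \ref{complex} is equivalent to $u'\le w$ for some $u'$ which does not depend on $w$. Hence $\Delta(v,u)=\bigcap_a\Delta(v,u_a)$. So the initial ideal of $\sum_a\id(v,u_a)$ contains that of $\id(v,u)$. The sum is contained in $\id(v,u)$, so they are equal.
\end{proof}

\begin{example}\label{ex}
Let $G=\mathrm{SL}_2$, with finite and affine simple reflections $s$ and $s'$. Take $v=e$ and $w=ss's$. Let $s_i=s$ for even $i$, and $s_i=s'$ for odd $i$. The maximal faces of $\Delta(v,w)$ are
\[
\{0,-i,-i-1\},\quad\{0,i,i+1\}\quad(i\ge1),\qquad\text{and}\qquad\{0,(1,1)\}.
\]
The slice is the product of a line, with coordinate $z_0$, and the quadric cone with ring $k[x^2,xy,y^2]$. Up to signs,
\[
z_{-i}=x^{i+1}y^{i-1},\qquad z_i=x^{i-1}y^{i+1},\qquad A_{1,1}=xy .
\]
The basis of Corollary \ref{char} lists each monomial of even degree in $x,y$ once, times a power of $z_0$. Thus the complex subdivides the quadrant into infinitely many cones, which accumulate at the imaginary ray.
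\end{example}

\section{Fixed subschemes of diagram automorphisms}\label{fold}
Let $\tilde G$ be simply-connected with a pinned automorphism $\sigma$, and suppose that $G=\tilde G^\sigma$, where $(\tilde G,G)$ has type
\[
(A_{2n-1},C_n),\quad(D_{n+1},B_n),\quad(E_6,F_4)\quad\text{or}\quad(D_4,G_2).
\]
Objects attached to $\tilde G$ carry a tilde. We recall the standard facts on folding. We have $W=\tilde W^\sigma$, and each simple reflection of $W$ is the product $s^{(1)}\cdots s^{(c)}$ of a $\sigma$-orbit of commuting simple reflections of $\tilde W$. The Bruhat order and Demazure product of $W$ are induced from $\tilde W$. The map $\Fl\to\widetilde\Fl$ is a closed immersion, and $\tilde Z_w\cap G(\K)=Z_w$ for $w\in W$.

\begin{theorem}\label{folding}
For every $w\in W$, the scheme-theoretic intersection $\tilde X_w\cap\Fl$ is reduced. Hence it equals $X_w$.
\end{theorem}

\begin{proof}
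The non-reduced locus is closed and $\I$-stable, so it contains the base point if it is nonempty. Hence we may work on the open cell $C^e$.

Choose a complete gallery through $e$ for $G$, and replace each letter by its block $s^{(1)},\dots,s^{(c)}$. Every real affine root of $\tilde G$ restricts to a real affine root of $G$, and the walls crossed by one block are those with a given restriction. So we obtain a complete gallery for $\tilde G$. The real coordinates $z^{(1)},\dots,z^{(c)}$ of a block restrict to $\pm z$, where $z$ is the corresponding coordinate for $G$. The principal minors of $\tilde G$ restrict to those of $G$.

For $u\in W$, let $\tilde\id(u;p,q)$ be the ideal for $\tilde G$ after crossing $p$ blocks on the left and $q$ blocks on the right. Let $\jd(u;p,q)\subset\id(u;p,q)$ be its image in $k[M_{p,q}]$. We must show that $\jd(w;0,0)=\id(w;0,0)$. Put $s=s_{-p}$ and $z=z_{-p}$. We claim:
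\begin{enumerate}
\item $\jd(s*u;p+1,q)\subset\jd(u;p,q)$;
\item for each $f\in\jd(u;p+1,q)$, there is $f'\in k[M_{p+1,q}]$ with $fz+f'\in\jd(u;p,q)$;
\item $\jd(u;p,q)$ contains the coefficient of $\tau^r$ in $D_j$ for all $r>m_j(u;p,q)$.
\end{enumerate}
The right-hand versions of (1) and (2) follow in the same way. Granting the claims, the argument of Section \ref{proof} shows that every monomial with support outside $\Delta(e,w)$ lies in the initial ideal of $\jd(w;0,0)$. By Theorem \ref{main} the two ideals have the same initial ideal, so they are equal.

Claim (1) follows by applying Lemma \ref{step} to each letter of the block.

For (2), if $su<u$ we use (1) and multiply by $z$. Suppose that $su>u$, and put $u_a=\big(\prod_{b\ne a}s^{(b)}\big)u$. Every maximal standard parabolic subgroup $\tilde W'$ of $\tilde W$ omits only one simple reflection. So $\tilde W'u_a=\tilde W'u$ for some $a$. By Deodhar's criterion \cite[Theorem 2.6.1]{BB}, the Bruhat order is detected on the quotients $\tilde W'\backslash\tilde W$. Hence $\tilde X_u=\bigcap_a\tilde X_{u_a}$ as sets. By Corollary \ref{meet}, we may assume that $f$ is the restriction of some $\tilde f\in\tilde\id(u_a;p+1,q)$.

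The root subgroups of the block commute, so we may cross $s^{(a)}$ last. Apply the formula for $\fa_0$ in Lemma \ref{step} to the other letters, and the formula for $\fa_1$ to $s^{(a)}$. We obtain an element $\tilde fz^{(a)}+\tilde f'$ of $\tilde\id(u;p,q)$, where $\tilde f'$ involves no coordinate of the block. Its restriction proves (2).

For (3), let $\tilde m_j$ be the largest pole orders on $\tilde Z(u;p,q)$. They are constant on $\sigma$-orbits. If one of them is negative, then $\jd(u;p,q)$ is the unit ideal. Otherwise let $\nu$ be the sum of the simple coroots of $\tilde G$ with coefficients $\tilde m_j$. It is fixed by $\sigma$, so Lemma \ref{key}(3) gives $t^{-\nu}\in\tilde Z^\infty\cap G(\K)=Z^\infty$. By Lemma \ref{key}(1) for $G$, each $\tilde m_j$ is at most the corresponding $m_j$. This proves (3).
\end{proof}

\section{Further study of the imaginary vertices}\label{further}

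\subsection{Normality of Iwahori orbit closures in the affine Grassmannian}
Let $G'$ be a quotient of $G$ by a central subgroup scheme, and let $T'$ be the image of $T$. For $\lambda\in\check Q$, let $\overline{\mathtt X}_\lambda$ be the closure of the $\I$-orbit of $t^\lambda$ in $\Gr=G(\K)/G(\OO)$. Let $\overline{\mathtt X}'_\lambda$ be its reduced image in the affine Grassmannian of $G'$. After translation by an element of length zero, every Iwahori orbit closure for $G'$ is of this form (cf.\ \cite[\S2.6]{BH}).

Following \cite{BH}, let $\Psi(\lambda)$ be the set of all $\mu$ with $t^\mu\in\overline{\mathtt X}_\lambda$, and write $\mu\preceq\lambda$ for these $\mu$. We need a special case of \cite[Lemma 2.2]{BH}, whose proof works over any field. For $a\in\Phi^+$,
\begin{equation}\label{string}
\langle\mu,a\rangle\ge1\ \Longrightarrow\ \mu-\check a\preceq\mu,\qquad\qquad
\langle\mu,a\rangle\le-2\ \Longrightarrow\ \mu+\check a\preceq\mu .
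\end{equation}
Let $a_j$ and $\varpi_j$ be the simple roots and fundamental weights of $\Phi^+$, and set
\[
J(\lambda)=\{j\mid\langle\mu,\varpi_j\rangle>0\text{ for some }\mu\in\Psi(\lambda)\}.
\]
Let $\mathfrak t_\lambda\subset\mathfrak t=\operatorname{Lie}T$ be the span of the $\check a_j$ with $j\in J(\lambda)$. The tangent space $\mathcal T$ of $\overline{\mathtt X}_\lambda$ at the base point is a subspace of $\operatorname{Lie}G\otimes\tau k[\tau]$.

\begin{proposition}\label{tangent}
Let $X_w\subset\Fl$ be the preimage of $\overline{\mathtt X}_\lambda$, and take $v=e$ and $\Pi=-\Phi^+$.
\begin{enumerate}
\item The pair $(j,1)$ is a vertex of $\Delta(e,w)$ if and only if $j\in J(\lambda)$.
\item We have $\mathfrak t_\lambda\tau\subset\mathcal T\cap(\mathfrak t\otimes\tau k[\tau])\subset\mathfrak t_\lambda\otimes\tau k[\tau]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $\omega_j=-\varpi_j$, and $U^-$ is the unipotent radical of $B$. Write $g\in Z_w$ as $ut^\mu h$, with $u\in U^-(\K)$ and $h\in G(\OO)$. The point $t^\mu\in\Gr$ is a limit of $T$-translates of $gG(\OO)$, so $\mu\in\Psi(\lambda)$. Also $D_j(g)=t^{-\langle\mu,\varpi_j\rangle}D_j(h)$. Hence
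\[
m_j(w;0,0)=\max_{\mu\in\Psi(\lambda)}\langle\mu,\varpi_j\rangle\ge0 .
\]
By Lemma \ref{key}(3), this proves (1). For $j\notin J(\lambda)$, all the $A_{j,r}$ vanish on $Y_{e,w}$. The map $X_w\to\overline{\mathtt X}_\lambda$ is smooth, and the tangent space of its fiber has no imaginary weights. This gives the second inclusion in (2).

For the first inclusion, let $\check a\in\Psi(\lambda)$ be a positive coroot. The homomorphism $\mathrm{SL}_2\to G$ attached to $a$ maps the quadric cone $\{1+\xi\tau\mid\operatorname{tr}\xi=\det\xi=0\}$ into $\overline{\mathtt X}_\lambda$. The tangent space of this cone at $1$ is $\mathfrak{sl}_2\tau$, so $\check a\tau\in\mathcal T$. If $a$ is not simple, choose $i$ with $\langle\check a,a_i\rangle>0$. Then $\check a-\check a_i$ is a positive coroot, and it lies in $\Psi(\lambda)$ by (\ref{string}). By induction on the height, $\check a_i\tau\in\mathcal T$ for every $i$ in the support of $\check a$.

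It remains to find, for each $j\in J(\lambda)$, a positive coroot in $\Psi(\lambda)$ whose support contains $j$. Choose $\mu\in\Psi(\lambda)$ minimal for $\preceq$ subject to $\langle\mu,\varpi_j\rangle>0$. By (\ref{string}) and minimality, $\langle\mu,a_i\rangle\le0$ for $i\ne j$, and $\langle\mu,a\rangle\ge-1$ for all $a\in\Phi^+$. Since $\mu$ is not antidominant, $\langle\mu,a_j\rangle>0$. So $\mu-\check a_j\preceq\mu$, which forces $\langle\mu,\varpi_j\rangle=1$.

Let $L$ be the Levi subgroup obtained by removing $j$. We have shown that $\mu$ pairs with each root of $L$ to $0$ or $\pm1$, and that $\mu\equiv\check a_j$ modulo the coroot lattice of $L$. The coroots in this coset are the weights of a nonzero representation of the dual group of $L$. So they include every minuscule weight of the coset (cf.\ \cite[\S13]{Hu}). Thus $\mu$ is a positive coroot, as required.
\end{proof}

\begin{theorem}\label{normal}
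Let $L_\lambda\subset G'$ be the standard Levi subgroup with simple roots $a_j$, $j\in J(\lambda)$. Then $\overline{\mathtt X}'_\lambda$ is normal if and only if the order of the fundamental group of the derived group of $L_\lambda$ is invertible in $k$.
\end{theorem}

\begin{proof}
We first recall the tangent space criterion of \cite{HLR}. The map $\overline{\mathtt X}_\lambda\to\overline{\mathtt X}'_\lambda$ is proper, and it is an isomorphism on each Schubert cell. Its source is normal, so it is a bijective normalization map. Hence $\overline{\mathtt X}'_\lambda$ is normal exactly when the map is unramified. The ramification locus is closed and $\I$-stable, so it suffices to test the base point. There the kernel of the differential is $\mathcal T\cap(\mathfrak z\otimes\tau k[\tau])$, where
\[
\mathfrak z=\ker\big(\check Q\otimes k\to X_*(T')\otimes k\big).
\]
By Proposition \ref{tangent}(2), this kernel vanishes if and only if $\mathfrak z\cap\mathfrak t_\lambda=0$. That happens exactly when the lattice $\bigoplus_{j\in J(\lambda)}\mathbb Z\check a_j$ has index invertible in $k$ in its saturation in $X_*(T')$. This index is the order of the fundamental group in the statement.
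\end{proof}

\subsection{Discussions on the complex $\Delta(v,w)$}
Theorem \ref{main} covers all $v$ and $w$, all split types and all characteristics. Taking preimages in $\Fl$, it also covers Schubert varieties in partial affine flag varieties. We have not treated twisted loop groups.

Example \ref{ex} shows that $\Delta(v,w)$ can be infinite and need not be pure. Unlike in \cite{Kn1}, the degenerate ring is then not Noetherian, and we draw no conclusion about the Cohen--Macaulay property. We do not know whether every $Y_{v,w}$ also degenerates to the Stanley--Reisner scheme of a finite complex.

For an arbitrary Schubert variety in the affine flag variety of $G'$, the proof of Theorem \ref{normal} gives only a sufficient condition for normality. The variety is normal if no nonzero element of $\mathfrak z$ is killed by all the weights $\omega_j$ with $m_j(w;0,0)=0$, where $v=e$ and $\Pi$ runs over all positive systems. We have not proved the converse outside the affine Grassmannian.

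\end{document}
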